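\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{repthm}[1]{\renewcommand{\reptitle}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rfin}{\mathcal{R}^{d,\lambda}_{\mathbb{S}p}}
\newcommand{\Rfree}{\mathcal{R}^{\lambda}_{\mathbb{S}p}}
\newcommand{\rfr}{\rho_{\mathrm{fr}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fall}[2]{#1^{\underline{#2}}}
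\newcommand{\rise}[2]{#1^{\overline{#2}}}
\DeclareMathOperator{\shc}{shc}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}

\title{The optimal disc of convergence for the rectangular finite $R$-transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gribinski attached a finite $R$-transform to each polynomial of degree $d$ with nonnegative roots and each ratio $\lambda=d/m$. He showed that, for a fixed root distribution, it converges near the origin to the rectangular $R$-transform of Benaych-Georges. We find the largest disc on which convergence holds for all polynomials with roots in $[0,L]$. Its radius is $\rho(\lambda)/L$, where $\rho$ is an explicit function with $\rho(0)=2/e$, $\rho(1)=1/e^2$ and a change of regime at $\lambda=1/2$. Inside the disc the error is $O(1/d)$, uniformly in the polynomial and in $\lambda$, and has a complete expansion in powers of $1/d$. Outside the disc the transforms of explicit polynomials diverge almost everywhere, although their free transforms are analytic on a larger disc. The case $\lambda=0$ gives the sharp result for the Hermitian finite $R$-transform of Marcus.
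\end{abstract}

\section{Introduction}

Finite free probability replaces spectral distributions by characteristic polynomials, and free convolutions by averages of such polynomials \cite{MSS,M}. For singular values of $m\times d$ matrices, the convolution was constructed by Gribinski and Marcus \cite{GM}. Gribinski \cite{G} found the polynomial that linearizes it, the rectangular finite $R$-transform, and proved that it converges near the origin to the transform of Benaych-Georges \cite{BG}. The goal of this paper is to determine where and how fast this convergence takes place.

\subsection{An introduction to the two transforms}

Let $1\le d\le m$ be integers and $\lambda=d/m$. Let $p$ be monic of degree $d$, with roots $a_1,\dots,a_d\ge0$, which we think of as squared singular values. Put $\nu_p=\frac1d\sum_i\delta_{a_i}$ and $\mathbb{S}p(x)=p(x^2)$. We write $\fall{x}{i}$ and $\rise{x}{i}$ for falling and rising factorials, $[s^k]f$ for a Taylor coefficient, and $D=s\frac{d}{ds}$. The operator $D$ is unchanged when the variable is rescaled.

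\begin{defn}[from \cite{BG}]
For $\lambda\in[0,1]$ and a compactly supported probability measure $\nu$ on $[0,\infty)$, let
\[
T(t)=(1+t)(1+\lambda t),\qquad M(z)=\int\frac{az}{1-az}\,d\nu(a),\qquad H(z)=z\,T(M(z)).
\]
The rectangular $R$-transform is the power series $R=R^\lambda_\nu$ such that $R(H(z))=M(z)$. We write $\Rfree=R^\lambda_{\nu_p}$.
\end{defn}

In \cite{BG} this series is indexed by the symmetric measure whose image under squaring is $\nu$. For $\lambda=0$ it is $s$ times Voiculescu's $R$-transform of $\nu$.

\begin{defn}[from \cite{G}]
For $g(x)=\sum_{i=0}^dg_ix^{d-i}$ let
\[
\cL_{d,m}g(\sigma)=\sum_{i=0}^d\frac{g_i\,\sigma^i}{\fall{d}{i}\,\fall{m}{i}},\qquad Q(s)=\cL_{d,m}p(mds).
\]
The rectangular finite $R$-transform of $p$ is the polynomial
\[
\Rfin(s)=\sum_{k=1}^d\kappa_ks^k\equiv-\frac1d\,\frac{DQ(s)}{Q(s)}\mod[s^{d+1}].
\]
\end{defn}

This is \cite[Definition 3.7]{G}, with the moments that appear there written out. The truncation at degree $d$ is what makes the transform exactly additive under the finite convolution $\boxplus_{d,\lambda}$. The main theorem of \cite{G} concerns a fixed root distribution, realized by the powers of one polynomial.

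\begin{thm}[{\cite[Section 6]{G}}]\label{source}
Fix $p$ and $\lambda$. As $n\to\infty$, $\mathcal{R}^{dn,\lambda}_{\mathbb{S}p^n}(s)$ converges to $\Rfree(s)$ coefficientwise, and pointwise for $s$ small enough.
\end{thm}

Cuenca \cite{C} proved coefficientwise convergence for all sequences of polynomials whose moments converge. In the Hermitian case this is due to Arizmendi and Perales \cite{AP}, and the $1/d$ correction to each fixed coefficient was studied in \cite{AGP,APV}. These results concern $\kappa_k$ for fixed $k$. The closest analytic result is that of Arizmendi and Fujie \cite{AF}, for the Hermitian transform without truncation. If the roots lie in $(-\infty,-\varepsilon]$ and their distributions converge to $\mu$, they obtain an error $O(1/d)$ at each real point of $(0,G_\mu(0))$, where $G_\mu$ is the Cauchy transform.

Convergence of the polynomial $\Rfin$ requires control of $\kappa_k$ up to $k=d$. We will see that the coefficients of order close to $d$ can be exponentially larger than their free counterparts, and that they decide the radius. To our knowledge the radius was not known for any value of $\lambda$.

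\subsection{New results and organization of the paper}

\subsubsection{The critical radius}

For $0\le\lambda\le\frac12$ let
\[
y_\lambda=\frac{\lambda+\sqrt{4-4\lambda-7\lambda^2}}{2(1+\lambda)}\in[\tfrac13,1].
\]
Define a continuous function on $[0,1]$ by $\rho(0)=2/e$ and
\begin{equation}\label{rho}
\rho(\lambda)=
\begin{cases}
\dfrac{8\lambda\,y_\lambda^{\,2-1/\lambda}}{e^2(1-y_\lambda)(1+y_\lambda)^2},&0<\lambda\le\frac12,\\[3ex]
\dfrac{(1+\lambda)^{(1+\lambda)/\lambda}}{4e^2\lambda\,(1-\lambda)^{(1-\lambda)/\lambda}},&\frac12\le\lambda\le1,
\end{cases}
\end{equation}
with $0^0=1$. In Section~\ref{sec:free} we show that the free transform of every measure on $[0,1]$ is analytic in a strictly larger disc, of radius
\[
\rfr(\lambda)=\max_{0\le t\le1}t(1-\lambda t).
\]
This equals $1-\lambda$ for $\lambda\le\frac12$ and $1/(4\lambda)$ for $\lambda\ge\frac12$. Here are some values.
\[
\begin{array}{c|ccccc}
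\lambda&0&1/4&1/2&3/4&1\\\hline
\rho(\lambda)&2/e\approx0.736&0.628&27/(8e^2)\approx0.457&0.264&1/e^2\approx0.135\\
\rfr(\lambda)&1&3/4&1/2&1/3&1/4
\end{array}
\]

\subsubsection{A dual series}

The difficulty is the logarithm hidden in $DQ/Q$. In Section~\ref{sec:dual} we multiply both numerator and denominator by a second series, obtained by changing the signs of the dimensions. The exponential growth of $Q$ cancels, and the coefficients of the products become Beta integrals. We estimate them sharply in Section~\ref{sec:estimates}.

The second series is a rank one spherical integral. Its relation with $R$-transforms is due to Guionnet and Ma\"ida \cite{GuM} and, for rectangular matrices, to Benaych-Georges \cite{BG2}. The link between finite free probability and negative dimensions appears in \cite{MP,X,C}. Our proofs use no asymptotic result from these papers, nor Theorem~\ref{source}.

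\subsubsection{Convergence inside the disc}

For $R=R^\lambda_\nu$ put
\begin{equation}\label{J}
J=T(R)-T'(R)\,DR.
\end{equation}
The main theorem is proved in Section~\ref{sec:conv}.

\begin{repthm}{main}
Let $0<\eta<1$ and $K\ge1$. There is a constant $C$, depending only on $\eta$ and $K$, such that for all $1\le d\le m$, all monic $p$ of degree $d$ with roots in $[0,L]$, and all complex $s$ with $|s|\le\eta\rho(\lambda)/L$,
\[
\Big|\Rfin(s)-\Rfree(s)-\sum_{j=1}^{K-1}\frac{R_j(s)}{d^j}\Big|\le\frac{C}{d^K}.
\]
The functions $R_j$ depend only on $\nu_p$ and $\lambda$, they are analytic in $|s|<\rfr(\lambda)/L$, and $R_1=-DJ/(2J)$.
\end{repthm}

Taking $K=1$ gives the rate $O(1/d)$, and the formula for $R_1$ shows that it is optimal for every $\lambda$. At $\lambda=0$ that formula agrees with the formal identity in \cite{APV}.

\subsubsection{Divergence outside the disc}

Let $\theta_\lambda=\frac{3-y_\lambda}{2(1+y_\lambda)}$ for $\lambda\le\frac12$, and $\theta_\lambda=1$ for $\lambda\ge\frac12$. In Section~\ref{sec:special} we show that the radius cannot be improved for any ratio.

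\begin{repthm}{sharp}
Let $d\to\infty$ with $d/m\to\lambda_*\in[0,1]$, and let $p(x)=x^{d-l}(x-1)^l$ with $l=\lfloor\theta_{\lambda_*}d\rfloor$. Then for every $r>\rho(\lambda_*)$,
\[
\lim_{d\to\infty}\ \max_{|s|=r}\big|\Rfin(s)\big|^{1/d}=\frac{r}{\rho(\lambda_*)}.
\]
Moreover, the sequence $\Rfin(s)$ is unbounded for almost every $s$ with $|s|>\rho(\lambda_*)$.
\end{repthm}

In particular, the finite transform need not converge on the whole disc of convergence of the free one. This fails already for $p=(x-1)^d$ when $\lambda\ge\frac12$. We do not study the critical circle itself, or the radius of a particular non-extremal sequence.

\section{The free transform and the critical radius}\label{sec:free}

Dilating the roots by a factor $c$ replaces $s$ by $cs$ in every transform. We therefore take $L=1$ in all proofs. Let $\Delta$ be the closed disc with diameter $[0,1]$.

\subsection{A common disc of analyticity}

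\begin{lemma}\label{free}
Let $\nu$ be a probability measure on $[0,1]$ and $\lambda\in[0,1]$. Then $R=R^\lambda_\nu$ is analytic in $|s|<\rfr(\lambda)$, where it satisfies $|R|<1$ and
\begin{equation}\label{fixed}
R=\int\frac{as}{T(R)-as}\,d\nu(a).
\end{equation}
It depends continuously on $(\nu,\lambda)$, locally uniformly in $s$. For $\eta<1$, the functions $J$ and $T(R)-as$, $a\in[0,1]$, are bounded and bounded away from zero on $|s|\le\eta\rfr(\lambda)$, uniformly in $\nu,\lambda,a$.
\end{lemma}

\begin{proof}
Parametrize the exterior of $\Delta$ by $w=(1+1/\zeta)/2$, $|\zeta|<1$. Then
\[
\gamma:=\int\frac{d\nu(a)}{w-a}=2\zeta f(\zeta),\qquad f(\zeta)=\int\frac{d\nu(a)}{1-(2a-1)\zeta}.
\]
Since $\Re f>\frac12$ and $f(0)=1$, the Schwarz lemma gives $1-1/f=\zeta\psi(\zeta)$ with $|\psi|\le1$. Thus $2\zeta=\gamma(1-\zeta\psi(\zeta))$. By Rouch\'e's theorem, for $|\gamma|<1$ this equation has exactly one root $\zeta(\gamma)$ in the unit disc, and the root is analytic in $\gamma$. The function $\varphi(\gamma)=(1+\psi(\zeta(\gamma)))/2$ has modulus at most $1$, and $w=1/\gamma+\varphi(\gamma)$. Hence
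\[
M(1/w)=\gamma\varphi(\gamma),\qquad H(1/w)=\gamma+\lambda\gamma^2\varphi(\gamma).
\]
If $t<1$ and $|s|<t(1-\lambda t)$, Rouch\'e's theorem gives exactly one root of $\gamma+\lambda\gamma^2\varphi(\gamma)=s$ in $|\gamma|<t$. So $R=\gamma\varphi(\gamma)$ is analytic and $|R|<1$ in the stated disc.

We also obtain a meromorphic function $w(s)\notin\Delta$ with $H(1/w(s))=s$, that is,
\begin{equation}\label{w}
T(R)=sw,\qquad R=\int\frac{a}{w-a}\,d\nu(a),\qquad J=-s^2w'.
\end{equation}
This proves \eqref{fixed} and $T(R)-as\ne0$. The function $w$ is injective and $J(0)=1$, so $J$ does not vanish. The coefficients of $R$ are polynomials in $\lambda$ and the moments of $\nu$, so continuity follows from $|R|<1$. The uniform bounds follow by compactness.
\end{proof}

\subsection{Variational formulas for the radius}

For $y\in[0,1]$ let
\begin{equation}\label{tau}
\tau(y)=\max_{0\le\xi\le1}\xi(1+y-2y\xi)=
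\begin{cases}1-y,&y\le\frac13,\\ (1+y)^2/(8y),&y\ge\frac13.\end{cases}
\end{equation}
Note that $\frac12\le\tau\le1$. Put $\shc t=\sinh t/t$, with $\shc0=1$. For $0\le\lambda\le\frac12$ and $0<\alpha\le1$ define
\begin{equation}\label{rhoalpha}
\frac1{\rho_\alpha(\lambda)}=e^2\sup_{u,v>0}uv\,e^{-u-(1-\lambda)v}\shc\frac{\alpha u}2\,\shc\frac{\alpha\lambda v}2\,\cosh\frac{\alpha(u-\lambda v)}2.
\end{equation}
This radius will control the coefficients of order at most $\alpha d$.

\begin{lemma}\label{radius}
For $\lambda>0$ write $\beta=(1-\lambda)/\lambda$.
\begin{enumerate}
\item For $0<\lambda\le1$,
\[
\frac1{\rho(\lambda)}=\frac{e^2}{\lambda}\max_{0\le y\le1}y^\beta(1-y)\tau(y).
\]
The maximum is attained at $y_\lambda$ if $\lambda\le\frac12$, and at $\frac{1-\lambda}{1+\lambda}\le\frac13$ if $\lambda\ge\frac12$.
\item On $[0,\frac12]$, $\rho_\alpha$ is continuous in $\lambda$ and nonincreasing in $\alpha$. We have $\rho_1=\rho$, and $\rho(\lambda)<\rho_\alpha(\lambda)\le1-\lambda$ for $\alpha<1$. If $\lambda>0$ and $x,y\in(0,1)$, then
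\begin{equation}\label{Psi}
\Psi(x,y):=\frac{(1-x)(1-y)(x+y)}{2xy}\le\frac{\lambda\alpha^2}{e^2\rho_\alpha(\lambda)}\,(xy^\beta)^{-1/\alpha}.
\end{equation}
\item On $[\frac12,1]$, the function $\lambda\rho(\lambda)$ is strictly decreasing and less than $\frac14$.
\end{enumerate}
In particular $\rho<\rfr$ on $[0,1]$.
\end{lemma}

\begin{proof}
(1) The function $y^\beta(1-y)^2$ increases up to $\frac{1-\lambda}{1+\lambda}$ and then decreases. This point is at least $\frac13$ exactly when $\lambda\le\frac12$. The derivative of $y^{\beta-1}(1-y)(1+y)^2$ has the sign of $1-2\lambda+\lambda y-(1+\lambda)y^2$. So for $\lambda\le\frac12$ this function is maximal at $y_\lambda$, and for $\lambda\ge\frac12$ it decreases on $[\frac13,1]$. Substitution gives \eqref{rho}.

(2) For $x=e^{-\alpha u}$ and $y=e^{-\alpha\lambda v}$, the expression under the supremum in \eqref{rhoalpha} equals $\Psi(x,y)(xy^\beta)^{1/\alpha}/(\lambda\alpha^2)$. This is \eqref{Psi}. For $\alpha=1$ we use $\max_x(1-x)(x+y)=(1+y)^2/4$ to get $\rho_1=\rho$. The case $\lambda=0$ is a direct computation.

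The expression in \eqref{rhoalpha} is strictly increasing in $\alpha$ and at most $uv\,e^{-(1-\alpha)(u+v/2)}$. So for $\alpha<1$ its supremum is attained, is continuous in $\lambda$, and is strictly smaller than for $\alpha=1$. Dropping the hyperbolic factors gives $\rho_\alpha\le1-\lambda$.

(3) With $y=e^{-\lambda v}$, part (1) becomes $1/(\lambda\rho(\lambda))=e^2\sup_{v>0}v^2e^{-v}\shc^2(\lambda v/2)$. The supremum is attained if $\lambda<1$, so it is strictly increasing in $\lambda$. Taking $v=2$ shows that the right side exceeds $4$.
\end{proof}

\section{A dual series}\label{sec:dual}

\subsection{Product formulas}

\begin{defn}
Let $h_j$ be the complete homogeneous symmetric polynomials in the roots of $p$, so that $1/p(v)=\sum_jh_jv^{-d-j}$. The dual series of $p$ is the entire function
\[
\cI_{d,m}p(\sigma)=\sum_{j\ge0}\frac{h_j\,\sigma^j}{\rise{d}{j}\,\rise{m}{j}}.
\]
The Dirichlet average of the roots is $\xi=\sum_ia_iE_i/\sum_iE_i$, where the $E_i$ are independent standard exponential variables.
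\end{defn}

Since $\xi$ is independent of $\sum_iE_i$, we have $\E\,\xi^j=j!\,h_j/\rise{d}{j}$.

For $g$ of degree at most $d$ and $1\le j\le d$, let $g^{[j]}=\frac{j!}{d!}\partial_x^{d-j}g$. Its coefficients are $g_i\fall{j}{i}/\fall{d}{i}$. Therefore
\begin{equation}\label{reduce}
\cL_{j,m}\,g^{[j]}\equiv\cL_{d,m}\,g\mod[\sigma^{j+1}].
\end{equation}

\begin{lemma}\label{product}
Let $2\le k\le d$. For $g$ of degree at most $d$,
\begin{equation}\label{double}
[\sigma^k]\big(\cL_{d,m}g\cdot\cI_{d,m}p\big)=\frac1{md\,(k-2)!^2}\int_0^1\!\!\int_0^1y^{m-d}\big((1-x)(1-y)\big)^{k-2}\sum_{i=0}^kg_ih_{k-i}(xy)^{d-i}\,dx\,dy.
\end{equation}
Let $1\le d'\le d$, let $F=\cI_{d',m}p^{[d']}$, and let $\xi$ be the Dirichlet average of the roots of $p^{[d']}$. Then
\begin{align}
[\sigma^k]\big(\cL_{d,m}p\cdot F\big)&=\frac1{m\,k!\,(k-2)!}\int_0^1y^{m-k}(1-y)^{k-2}\,\E\,p^{[k]}(y\xi)\,dy,\label{single}\\
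[\sigma^k]\big(((m+1-D)\cL_{d,m}p)\cdot F\big)&=\frac1{m\,k!\,(k-3)!}\int_0^1y^{m-k+1}(1-y)^{k-3}\,\E\,p^{[k]}(y\xi)\,dy,\label{single2}
\end{align}
where $k\ge3$ in the last formula.
\end{lemma}

\begin{proof}
For $i+j=k$ and an integer $N\ge k$,
\[
\frac1{\fall{N}{i}\rise{N}{j}}=\frac{(N-i)!}{N\,(N+j-1)!}=\frac1{N(k-2)!}\int_0^1y^{N-i}(1-y)^{k-2}\,dy.
\]
Applying this with $N=d$ and $N=m$ gives \eqref{double}. The left side of \eqref{single} is
\[
\frac1{k!}\sum_{i+j=k}\frac{p^{[k]}_i\,\E\,\xi^j}{\fall{m}{i}\rise{m}{j}},
\]
and we apply the same identity with $N=m$. For \eqref{single2}, the extra factor $m+1-i$ turns $(m-i)!$ into $(m-i+1)!$, which gives the other Beta integral.
\end{proof}

\subsection{The limit of the product}

\begin{lemma}\label{limit}
Let $d\to\infty$, $d/m\to\lambda_*$ and $\nu_p\to\nu$, with all roots in $[0,1]$. Then $(\cL_{d,m}p\cdot\cI_{d,m}p)(mds)$ converges coefficientwise to the function $J$ attached to $(\nu,\lambda_*)$.
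\end{lemma}

\begin{proof}
Both series are $1+O(s^2)$. Fix $k\ge2$ and let $\mathsf m_j$ be the moments of $\nu_p$. For $g=p$ and $q=xy$, the sum in \eqref{double} is
\[
q^{d-k}[z^k]\prod_i\frac{1-a_iz}{1-qa_iz}=q^{d-k}[z^k]\exp\Big(-\sum_{j\ge1}\frac{d(1-q^j)}{j}\,\mathsf m_jz^j\Big).
\]
Put $x=1-u/d$ and $y=1-v/m$. Then $d(1-q^j)/j$ lies in $[0,u+v]$ and tends to $u+\lambda_*v$. Also $x^{d-k}y^{m-k}\le e^{-(u+v)/2}$ for $d\ge2k$. By dominated convergence, the coefficient of $s^k$ tends to
\[
\int_0^\infty\!\!\int_0^\infty\frac{(uv)^{k-2}}{(k-2)!^2}\,e^{-u-v}\,[z^k]e^{-(u+\lambda_*v)M(z)}\,du\,dv=[z^k]\,T(M(z))^{1-k}=\Res_{z=0}\frac{H(z)^{1-k}}{z^2}\,dz.
\]
The substitution $z=1/w(s)$ and \eqref{w} turn this residue into $[s^k](-s^2w')=[s^k]J$.
\end{proof}

\section{Sharp bounds on the coefficients of the product}\label{sec:estimates}

\subsection{An inequality along hyperbolic geodesics}

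\begin{lemma}\label{geodesic}
Let $|q|=x<1$, and let $\Gamma_q$ be the hyperbolic geodesic ray from $q$ to $1$ in the unit disc. Then
\[
\Big|\frac{(1-y)(y-q)}{1-q}\Big|\le\frac{(1-|y|)(x+|y|)}{1+x}\quad(y\in\Gamma_q),\qquad\int_{\Gamma_q}|y|^{b-1}|dy|\le\frac{2\pi}b\quad(b\ge1).
\]
\end{lemma}

\begin{proof}
The map $Y=(1+y)/(1-y)$ sends $\Gamma_q$ to the horizontal ray $Y=Y_q+t$, $t\ge0$. We have $(1-y)(y-q)/(1-q)=2t/(Y+1)^2$ and $1-|y|^2=4\Re Y/|Y+1|^2$. Hence
\begin{equation}\label{geoid}
\Big|\frac{(1-y)(y-q)}{1-q}\Big|=\frac{1-|y|^2}2\Big(1-\frac{\Re Y_q}{\Re Y}\Big).
\end{equation}
The first claim follows from $\Re Y_q\ge\frac{1-x}{1+x}$ and $\Re Y\le\frac{1+|y|}{1-|y|}$.

Extend $\Gamma_q$ to a complete geodesic, with endpoints $q_0$ and $1$. The identity \eqref{geoid} holds for $q_0$, with $\Re Y_{q_0}=0$. So along this geodesic
\[
1-|y|^2=\frac{2|1-y||y-q_0|}{|1-q_0|}\ge\min(|1-y|,|y-q_0|).
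\]
The geodesic is a diameter or an arc of less than half a circle. If $t$ is the Euclidean arc length from $y$ to the nearer endpoint, we get $1-|y|\ge t/\pi$. The integral is therefore at most $2\int_0^\pi(1-t/\pi)^{b-1}dt=2\pi/b$.
\end{proof}

\subsection{Elongated rectangles}

\begin{prop}\label{long}
Let $m\ge2d$. Let $p$ be monic of degree $d$ and $g$ of degree less than $d$, and suppose that all roots of $p+tg$ lie in $\Delta$ for all complex $|t|\le1$. Then for $f\in\{p,g\}$, $0<\alpha\le1$ and $0\le k\le\alpha d$,
\[
\Big|[\sigma^k]\big(\cL_{d,m}f\cdot\cI_{d,m}p\big)\Big|\le4\pi(k+1)^2\big(md\,\rho_\alpha(\lambda)\big)^{-k}.
\]
\end{prop}

\begin{proof}
We first compare values at two points that are reflections of each other in $\partial\Delta$. Let $0<|\zeta|=x<1$ and
\begin{equation}\label{reflect}
v=\frac{1+1/\bar\zeta}2,\qquad w=\frac{1+\zeta}2=\frac12+x^2\Big(v-\frac12\Big).
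\end{equation}
For $a=(1+b)/2\in\Delta$ we have $|w-a|/|v-a|=x|\zeta-b|/|1-b\bar\zeta|\le x$. The hypothesis gives $|g(v)|\le|p(v)|$. Applying the first inequality to the roots of $p$ and of $p\pm g$, we obtain
\begin{equation}\label{ratio}
|f(w)|\le2x^d|p(v)|.
\end{equation}
Integrating $g/p$ around $\Delta$ also gives $|g_1|\le\frac12$, which settles the cases $k\le1$.

Let $k\ge2$, $\ell=k-2$ and $n=m-d\ge d$. Denote by $c_k$ the coefficient to be estimated. In \eqref{double} we replace the variable $x$ by $q=xy$, and write the sum as $\frac1{2\pi i}\oint_{|v|=2}f(qv)v^{\ell+1}p(v)^{-1}dv$. This gives
\[
md\,\ell!^2c_k=\frac1{2\pi i}\oint_{|v|=2}\frac{v^\ell}{p(v)}\int_0^vf(w)\,\cK(w/v)\,dw\,dv,\qquad\cK(q)=\int_q^1y^{n-1-\ell}\big((1-y)(y-q)\big)^\ell dy.
\]
Since $n-1-\ell\ge0$, the kernel $\cK$ is a polynomial, and it may be computed along any path.

For fixed $w$, the function $v^\ell\cK(w/v)/p(v)$ is analytic outside $\Delta$ and $O(v^{-2})$ at infinity. Its contour integral vanishes, so we may replace the lower limit $w=0$ by $w=\frac12$. Now put $w=\frac12+x^2(v-\frac12)$ with $0<x<1$. For each $x$, move the $v$-contour to the circle $|v-\frac12|=1/(2x)$. On this circle $v$ and $w$ are related by \eqref{reflect}. Since $|dw|=dx$ there, \eqref{ratio} gives
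\[
md\,\ell!^2|c_k|\le\int_0^1x^{d-1}\max_{|v-1/2|=1/(2x)}\big|v^\ell\cK(w/v)\big|\,dx.
\]
On the same circle, $q=w/v$ satisfies $|q|=x$ and $|v(1-q)|=(1-x^2)/(2x)$. We compute $\cK(q)$ along $\Gamma_q$. Lemma~\ref{geodesic} gives
\[
\big|v^\ell\cK(q)\big|\le\int_{\Gamma_q}|y|^{n-1}\Psi(x,|y|)^\ell\,|dy|.
\]
Apply \eqref{Psi} with the parameter $(\ell+1)/d\le\alpha$:
\[
\Psi(x,|y|)\le\frac{(\ell+1)^2}{e^2md\,\rho_\alpha(\lambda)}\,\big(x^d|y|^n\big)^{-1/(\ell+1)}.
\]
What remains to be integrated is $x^{d/(\ell+1)-1}|y|^{n/(\ell+1)-1}$. By Lemma~\ref{geodesic} its integral is at most $2\pi(\ell+1)^2/(dn)$. Using $\ell!\ge((\ell+1)/e)^\ell$ and $n\ge m/2$, we conclude that
\[
|c_k|\le\frac{4\pi(\ell+1)^2}{(md)^2}\big(md\,\rho_\alpha(\lambda)\big)^{-\ell}.
\]
This suffices, because $\rho_\alpha\le1$.
\end{proof}

\subsection{Coefficients of order at least $m/2$}

When $m<2d$, the congruence \eqref{reduce} lets us apply Proposition~\ref{long} up to order $m/2$. For higher orders we use a real argument. Its monotonicity step is close in spirit to the barrier inequalities of \cite{MSS}.

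\begin{lemma}\label{dirichlet}
Let $p$ have its roots in $[0,1]$, let $2\le d'\le k\le d$, and let $\xi$ be the Dirichlet average of the roots of $p^{[d']}$. Then $\E|p^{[k]}(y\xi)|\le2k\,\tau(y)^k$ for all $y\in[0,1]$.
\end{lemma}

\begin{proof}
If $p=(x-a)^d$, the left side is $(a(1-y))^k\le\tau(y)^k$. Otherwise every $p^{[j]}$ with $j\ge2$ has two distinct roots, because the variance of its roots is $\frac{j-1}{d-1}$ times that for $p$. So $\xi$ has a continuous distribution function $F_\xi$, and lies almost surely strictly between the extreme roots of $p^{[d']}$. Fix a point $\xi_0$ of this open interval.

For $d'\le j\le k$ let $W_j$ be the maximum of $\prod_bA(b)$. Here $b$ runs over the roots of $p^{[j]}$, and $A$ runs over the affine functions that are nonnegative at these roots and satisfy $A(\xi_0)=1$. The admissible slopes form a compact interval, and the product vanishes at its ends. So a maximizer is positive at the roots, and stationarity gives $\sum_b1/A(b)=j$. If $j>d'$, the same $A$ is admissible for $p^{[j-1]}$. By the product rule for the derivative, its product over the roots of $p^{[j-1]}$ is
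\[
\frac1j\sum_b\prod_{b'\ne b}A(b')=W_j.
\]
Hence $W_k\le W_{d'}$.

Let $A$ be a maximizer for $j=d'$. The Chernoff bound gives
\[
\mathbb{P}(A(\xi)\le1)=\mathbb{P}\Big(\sum_bE_b(A(b)-1)\le0\Big)\le\prod_b\E\,e^{-E_b(A(b)-1)}=\frac1{W_{d'}}.
\]
The event on the left contains $\{\xi\le\xi_0\}$ or $\{\xi\ge\xi_0\}$. Thus $W_k\le1/\min(F_\xi(\xi_0),1-F_\xi(\xi_0))$.

By convexity, $|a-y\xi_0|\le y\xi_0+(1-2y\xi_0)a$ for $a\in[0,1]$. The right side is affine in $a$, and its value at $\xi_0$ is $\xi_0(1+y-2y\xi_0)\in(0,\tau(y)]$. Therefore $|p^{[k]}(y\xi_0)|\le\tau(y)^kW_k$. We also have $|p^{[k]}|\le1$ on $[0,1]$. Since $2\min(F_\xi(\xi),1-F_\xi(\xi))$ is uniform on $[0,1]$ and $\tau\ge\frac12$,
\[
\E|p^{[k]}(y\xi)|\le\int_0^1\min\Big(1,\frac{2\tau(y)^k}t\Big)dt\le2\tau(y)^k\big(1+(k-1)\log2\big).\qedhere
\]
\end{proof}

\begin{prop}\label{high}
Let $p$ have its roots in $[0,1]$, let $2\le d'<k\le d$ with $k\ge m/2$, and let $F=\cI_{d',m}p^{[d']}$. The coefficients of $\sigma^k$ in $\cL_{d,m}p\cdot F$ and in $(D\cL_{d,m}p)\cdot F$ have modulus at most
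\[
Ck^4\big(mk\,\rho(k/m)\big)^{-k},
\]
where $C$ is an absolute constant.
\end{prop}

\begin{proof}
By Lemma~\ref{radius},
\[
\Lambda:=\max_{0\le y\le1}y^{(m-k)/k}(1-y)\tau(y)=\frac{k}{e^2m\,\rho(k/m)}.
\]
Taking $y=\frac13$ shows that $\Lambda\ge\frac4{27}$. By Lemma~\ref{dirichlet}, the integrals in \eqref{single} and \eqref{single2} are at most $2k\Lambda^{k-3}$ in modulus. Both prefactors are at most $k^3(e/k)^{2k}/m$. So both coefficients are at most $Ck^4m^{-1}(mk\rho(k/m))^{-k}$. Finally, write $D=(m+1)-(m+1-D)$.
\end{proof}

\section{Convergence: from the coefficients to the full expansion}\label{sec:conv}

\subsection{Bounds on all the cumulants}

For a root $a$ of $p$, define the power series
\[
u_a(s)=\frac1{Q(s)}\,\cL_{d,m}\Big[\frac{a\,p(x)}{x-a}\Big](mds).
\]
The sum of $ap(x)/(x-a)$ over the roots is $xp'(x)-d\,p(x)$, whose coefficients are $-ip_i$. Hence
\begin{equation}\label{mean}
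\int u_a\,d\nu_p(a)=-\frac1d\frac{DQ}{Q}.
\end{equation}

\begin{prop}\label{bounds}
Consider a sequence of polynomials with roots in $[0,1]$, with $d\to\infty$ and $d/m\to\lambda_*$. Let $d'=\min(d,\lfloor m/2\rfloor)$.
\begin{enumerate}
\item For $0<r<\rho(\lambda_*)$ there is $C$ such that $|\kappa_k|\le Cr^{-k}$ for all $k\le d$, and $|[s^k]u_a|\le Cr^{-k}$ for all $k\le d'$ and all roots $a$.
\item For $0<\alpha<1$ there are $r>\rho(\lambda_*)$ and $C$ such that $|\kappa_k|\le Cr^{-k}$ for all $k\le\alpha d$.
\end{enumerate}
\end{prop}

\begin{proof}
It is enough to consider large $d$. Multiplying the roots by $1-\varepsilon$ multiplies each coefficient of order $k$ by $(1-\varepsilon)^k$. We may therefore assume that the roots lie in $[0,1-\varepsilon]$, provided that the radii we obtain do not depend on $\varepsilon$.

Let $\lambda'=\lim d'/m=\min(\lambda_*,\frac12)$ and $c=\lim d'/d$. So $c=1$ if $\lambda_*\le\frac12$, and $c=1/(2\lambda_*)$ otherwise. Lemma~\ref{radius} gives $c\rho(\lambda')\ge\rho(\lambda_*)$. With $F(s)=\cI_{d',m}p^{[d']}(mds)$, put
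\[
P=QF,\qquad N_a=u_aP,\qquad N=-\frac1d(DQ)F=\int N_a\,d\nu_p(a).
\]

Let $g=\varepsilon ap/(x-a)$. For $|t|\le1$, the polynomial $p+tg$ is obtained from $p$ by moving one root from $a$ to $a-\varepsilon ta\in\Delta$. By the Gauss--Lucas theorem, the pair $p^{[d']},g^{[d']}$ satisfies the hypothesis of Proposition~\ref{long} in degree $d'$. In view of \eqref{reduce}, for $k\le d'$ the coefficients of $s^k$ in $P$, $N_a$ and $N$ are at most
\begin{equation}\label{lowbound}
C_\varepsilon(k+1)^2\Big(\frac{d'}d\,\rho(d'/m)\Big)^{-k}.
\end{equation}
If $d'<k\le d$, then $k>m/2$. By Proposition~\ref{high} and Lemma~\ref{radius}(3), the coefficients of $s^k$ in $P$ and $N$ are at most
\begin{equation}\label{highbound}
Ck^4\Big(\frac kd\,\rho(k/m)\Big)^{-k}\le Ck^4\rho(d/m)^{-k}.
\end{equation}
So the truncations of $P$ and $N$ at degree $d$, and of $N_a$ at degree $d'$, are locally uniformly bounded in $|s|<\rho(\lambda_*)$.

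Every subsequence has a further subsequence along which $\nu_{p^{[d']}}$ converges. Along it, Lemma~\ref{limit} in degree $d'$ shows that $P$ converges coefficientwise to $J(s/c)$, where $J$ is attached to the limit measure and to $\lambda'$. By Lemma~\ref{free}, this limit has no zero in $|s|<c(1-\lambda')$, a disc that contains $|s|\le\rho(\lambda_*)$. By Montel's theorem, the truncation of $P$ is therefore bounded away from zero on $|s|\le r$ for all large $d$. Now $\Rfin\equiv N/P$ modulo $s^{d+1}$, and $u_a=N_a/P$. Cauchy's inequalities, applied to the quotients of the truncations, prove (1).

For (2) we truncate at degree $\lfloor\alpha d\rfloor$ instead. Suppose that $\lambda_*\le\frac12$, and choose $\alpha<\alpha'<1$. Then $\alpha d\le\alpha'd'$ for large $d$, and \eqref{lowbound} holds with $\rho_{\alpha'}$ in place of $\rho$. The argument then works in the disc of radius $\rho_{\alpha'}(\lambda_*)\in(\rho(\lambda_*),1-\lambda_*]$.

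Suppose that $\lambda_*>\frac12$, and increase $\alpha$ so that $\alpha\lambda_*>\frac12$. By \eqref{lowbound}, the first expression in \eqref{highbound}, and Lemma~\ref{radius}(3), the argument works in the disc of radius $\alpha\rho(\alpha\lambda_*)\in(\rho(\lambda_*),c\rho(\frac12))$.
\end{proof}

\subsection{An exact equation}

The next identity plays the role of the loop equations of random matrix theory.

\begin{lemma}\label{looplemma}
Let $U=\int u_a\,d\nu_p(a)$. For each root $a$ of $p$,
\begin{equation}\label{loop}
\big(T(U)-as\big)u_a-as=\frac1d\Big(T'(U)(D-1)u_a+\lambda u_a\,DU\Big)-\frac\lambda{d^2}(D-1)^2u_a.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=ap/(x-a)$. Then $g_0=0$ and $xg=a(p+g)$. Comparing coefficients, with $\sigma=mds$, gives
\[
\Big(1-\frac{D-1}d\Big)\Big(1-\frac{D-1}m\Big)\cL_{d,m}g=s\,\cL_{d,m}(xg)=as\big(Q+\cL_{d,m}g\big).
\]
By \eqref{mean}, $D(Qu)=Q(Du-d\cdot Uu)$ for every series $u$. Dividing by $Q$, we get
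\[
\Big(1+U-\frac{D-1}d\Big)\Big(1+\lambda U-\lambda\frac{D-1}d\Big)u_a=as(1+u_a),
\]
which expands to \eqref{loop}.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $0<\eta<1$ and $K\ge1$. There is a constant $C$, depending only on $\eta$ and $K$, such that for all $1\le d\le m$, all monic $p$ of degree $d$ with roots in $[0,L]$, and all complex $s$ with $|s|\le\eta\rho(\lambda)/L$,
\[
\Big|\Rfin(s)-\Rfree(s)-\sum_{j=1}^{K-1}\frac{R_j(s)}{d^j}\Big|\le\frac{C}{d^K}.
\]
The functions $R_j$ depend only on $\nu_p$ and $\lambda$, they are analytic in $|s|<\rfr(\lambda)/L$, and $R_1=-DJ/(2J)$.
\end{thm}

\begin{proof}
Take $L=1$. Write $\nu=\nu_p$ and $R=\Rfree$, and abbreviate $T(R),T'(R)$ to $T,T'$.

\emph{The formal solution.} We solve \eqref{loop} in powers of $1/d$, keeping $\nu$ and $\lambda$ fixed. By \eqref{fixed}, a solution at order zero is $u^{(0)}_a=as/(T-as)$. The linearization of the left side of \eqref{loop} at $u^{(0)}$ is
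\[
(\cA\delta)_a=(T-as)\delta_a+T'u^{(0)}_a\int\delta\,d\nu.
\]
Differentiating the formula for $R$ in \eqref{w} gives
\[
B:=\int\frac{u_a^{(0)}}{T-as}\,d\nu(a)=\frac1s\int\frac{a\,d\nu(a)}{(w-a)^2}=\frac{DR}J.
\]
Hence $1+T'B=T/J$, and $\cA\delta=f$ has the unique solution
\begin{equation}\label{inverse}
\int\delta\,d\nu=\frac JT\int\frac{f_a}{T-as}\,d\nu(a),\qquad\delta_a=\frac{f_a-T'u_a^{(0)}\int\delta\,d\nu}{T-as}.
\end{equation}
By Lemma~\ref{free}, $\cA^{-1}$ is uniformly bounded for $|s|\le\eta\rfr(\lambda)$, in the supremum norm over $a$.

At order $j\ge1$, equation \eqref{loop} reads $\cA u^{(j)}=f^{(j)}$. Here $f^{(j)}$ is a polynomial in $\lambda$, the earlier terms, their averages and their images under powers of $D$. This defines $u^{(j)}$ and $R_j=\int u^{(j)}d\nu$. They are analytic in $|s|<\rfr(\lambda)$. For each $\eta<1$ they are bounded on $|s|\le\eta\rfr(\lambda)$, uniformly in $\nu$ and $\lambda$.

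For $j=1$ we have $f^{(1)}=T'(D-1)u^{(0)}+\lambda u^{(0)}DR$. Since $u_a^{(0)}=a/(w-a)$,
\[
\int\frac{Du_a^{(0)}}{T-as}\,d\nu(a)=\frac{D(sB)}{2s}=\frac{B+DB}2.
\]
We insert this in \eqref{inverse} and use $DJ=T'DR-2\lambda(DR)^2-T'D^2R$:
\[
TR_1=J\Big(\frac{T'}2(DB-B)+\lambda B\,DR\Big)=-\frac{DJ}2-T'DR\,\frac{DJ}{2J}=-T\,\frac{DJ}{2J}.
\]

\emph{Reduction to sequences.} For bounded $d$, the coefficients of $Q$, and hence the $\kappa_k$, are bounded uniformly in $m$ and $p$. By compactness, it is therefore enough to prove the estimate along sequences with $d\to\infty$, $\lambda\to\lambda_*$ and $\nu\to\nu_*$. All estimates below are locally uniform in $|s|<\rho(\lambda_*)$ and uniform in the root $a$.

Let $\hat u_a$ be the truncation of $u_a$ at degree $d'\ge(d-1)/2$, and let $\hat U=\int\hat u_a\,d\nu$. By Proposition~\ref{bounds}, these functions are bounded, and $\Rfin-\hat U$ is exponentially small in $d$. They satisfy \eqref{loop} up to an error that is bounded and vanishes to order $d'+1$ at the origin. By the Schwarz lemma this error is exponentially small as well.

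\emph{The leading term.} Let $U_*$ be a subsequential limit of $\hat U$. Near $s=0$, equation \eqref{loop} gives $\hat u_a=as/(T(\hat U)-as)+O(1/d)$. So $U_*$ satisfies \eqref{fixed} for $(\nu_*,\lambda_*)$. That equation determines the Taylor coefficients recursively, so $U_*=R^{\lambda_*}_{\nu_*}$. By Lemma~\ref{free}, $\hat U-R\to0$ throughout the disc. Hence $T(\hat U)-as$ is bounded away from zero, and \eqref{loop} gives $\hat u_a-u_a^{(0)}\to0$.

\emph{The remainder.} Let $\delta=\hat u-\sum_{j<K}d^{-j}u^{(j)}$, so that $\delta\to0$. Write $\|\cdot\|$ for the maximum over the roots $a$, at a fixed $s$. The partial sum satisfies \eqref{loop} up to $O(d^{-K})$. Subtracting the two equations gives
\[
\|\cA\delta\|\le C\|\delta\|^2+\frac Cd\big(\|\delta\|+\|D\delta\|+\|D^2\delta\|\big)+\frac C{d^K}.
\]
As $\cA^{-1}$ is bounded and $\delta\to0$, for large $d$ we obtain
\[
\|\delta\|\le\frac Cd\big(\|D\delta\|+\|D^2\delta\|\big)+\frac C{d^K}.
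\]
Starting from $\delta=O(1)$, we apply this $K$ times, with Cauchy's inequalities on nested discs. The result is $\delta=O(d^{-K})$. Averaging over $a$ finishes the proof.
\end{proof}

\begin{rmk}[The rate is optimal]
In terms of the moments $\mathsf m_j$ of $\nu_p$,
\[
R_1(s)=\big((1+\lambda)\mathsf m_2-(1+\lambda+\lambda^2)\mathsf m_1^2\big)s^2+O(s^3).
\]
For $p=(x(x-1))^{d/2}$ the coefficient of $s^2$ is $(1+\lambda-\lambda^2)/4\ge\frac14$. So the error is not $o(1/d)$ on any disc, whatever the ratio.
\end{rmk}

\begin{cor}\label{convolution}
If $p$ and $q$ are monic of degree $d$ with roots in $[0,L]$, then for $|s|\le\eta\rho(\lambda)/L$,
\[
\Big|\mathcal{R}^{d,\lambda}_{\mathbb{S}[p\boxplus_{d,\lambda}q]}(s)-\mathcal{R}^{\lambda}_{\mu_{\mathbb{S}p}\boxplus_\lambda\mu_{\mathbb{S}q}}(s)\Big|\le\frac{C(\eta)}d.
\]
Here $\mu_{\mathbb{S}p}$ is the root distribution of $\mathbb{S}p$, and $\boxplus_\lambda$ is the rectangular free convolution.
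\end{cor}

\begin{proof}
Each transform is the sum of the corresponding transforms of $p$ and $q$, by \cite[Theorem 3.9]{G} and \cite{BG} respectively.
\end{proof}

\begin{rmk}[The transform without truncation]
For large $d$, the expansion of Theorem~\ref{main} also holds for $-DQ/(dQ)$ on $|s|\le\rho(\lambda)/(4L)$. To see this, take $L=1$ and $r=0.99\rho(\lambda)$. The polynomial $Q$ is the truncation at degree $d$ of $\hat Q=\exp(-d\sum_k\kappa_ks^k/k)$. Since $|\Rfin|\le1+C/d$ on $|s|\le r$, the Schwarz lemma gives $|\log\hat Q|\le(d+C)|s|/r$. Hence $Q/\hat Q-1=O((te^{1+t})^d)$ for $|s|\le tr$, and this is exponentially small for $t=0.27$.

This is a complex, rectangular counterpart of the estimate in \cite{AF}, to all orders. It does not contain that estimate, which allows unbounded roots and other real intervals. We do not claim that the constant $\frac14$ is optimal.
\end{rmk}

\section{Special polynomials and optimality of the radius}\label{sec:special}

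In this section $d\to\infty$, $d/m\to\lambda_*$ and $\theta=\theta_{\lambda_*}$. We take $p=x^{d-l}(x-1)^l$ with $l=\lfloor\theta d\rfloor$. The dual series is now that of $p$ itself:
\[
\cI_{d,m}p(\sigma)=F_{l,m}(\sigma):=\sum_{j\ge0}\frac{\rise{l}{j}}{j!\,\rise{d}{j}\,\rise{m}{j}}\,\sigma^j,\qquad F(s)=F_{l,m}(mds).
\]
We show that the coefficient of order $d$ in $QF$ is large, and that small cumulants would force it to be small.

\subsection{The top coefficient}

\begin{lemma}\label{top}
We have $\liminf\big|[s^d](QF)\big|^{1/d}\ge1/\rho(\lambda_*)$.
\end{lemma}

\begin{proof}
Use \eqref{single} with $d'=k=d$, and put $y=1-\lambda v$. Since $p$ has constant sign on $[0,1]$,
\[
\big|[s^d](QF)\big|=\frac{d^{2d-1}}{d!\,(d-2)!}\int_0^{1/\lambda}(1-\lambda v)^{m-d}v^{d-2}\,\E\big|p((1-\lambda v)\xi)\big|\,dv.
\]
The $d$-th root of the prefactor tends to $e^2$. We get lower bounds by restricting the integral to a small neighbourhood of one point.

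If $\lambda_*\ge\frac12$, then $\xi=1$. The lower limit is at least $(e^2/\lambda_*)y^{(1-\lambda_*)/\lambda_*}(1-y)^2$ for every $y\in(0,1)$, and Lemma~\ref{radius}(1) gives the claim.

If $\lambda_*<\frac12$, then $\xi$ has the Beta law with parameters $(l,d-l)$. Let $0<v<1/\lambda_*$, $y=1-\lambda_*v$ and $0<\xi_0<1$. By Stirling's formula, the lower limit is at least
\begin{equation}\label{laplace}
e^2v(1-\lambda_*v)^{(1-\lambda_*)/\lambda_*}\Big(\frac{\xi_0(1-y\xi_0)}\theta\Big)^\theta\Big(\frac{y\xi_0(1-\xi_0)}{1-\theta}\Big)^{1-\theta}.
\end{equation}
When $\lambda_*=0$, the power of $1-\lambda_*v$ is read as $e^{-v}$. Choose $v$ so that $y=y_{\lambda_*}$, with $v=1$ if $\lambda_*=0$, and take $\xi_0=(1+y)/(4y)$. Then $\theta=(1-y\xi_0)/(1+y-2y\xi_0)$, so both fractions in \eqref{laplace} equal $\tau(y)$. By Lemma~\ref{radius}(1), or directly if $\lambda_*=0$, the value of \eqref{laplace} is $1/\rho(\lambda_*)$.
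\end{proof}

\subsection{A zero-free disc for the dual series}

\begin{lemma}\label{zerofree}
For every $r<\rfr(\lambda_*)$ and all large $d$, the function $F$ has no zero in $|s|\le r$, and $\frac1d\log F$ is bounded there uniformly in $d$.
\end{lemma}

\begin{proof}
We use the first contact argument of Jack \cite{Ja}. Let $f$ be entire with $f(0)=1$, let $X=Df/f$, and let $b>0$. Consider the property
\[
(\ast)_b\qquad f\ne0\quad\text{and}\quad\Re X>-b.
\]
If it fails somewhere, let $\sigma_0$ be a point of least modulus where it fails. Since $\Re X\to-\infty$ when a zero is approached radially from inside, $f$ has no zero in $|\sigma|\le|\sigma_0|$. So $X(\sigma_0)=-b+it$ with $t$ real, and $\Re X$ attains its minimum over this disc at $\sigma_0$. By Hopf's lemma, $DX(\sigma_0)$ is real and negative.

For $f=F_{d,m}$ we have $D(D+m-1)f=\sigma f$, that is, $X(X+m-1)+DX=\sigma$. Taking real parts at $\sigma_0$ gives $\Re\sigma_0<-b(m-1-b)$. So $(\ast)_b$ holds in $|\sigma|<b(m-1-b)$. If $\lambda_*\ge\frac12$, we take $b=(m-1)/2$. In the variable $s$ the radius tends to $1/(4\lambda_*)$.

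Next we claim that, for $1\le l\le d$ and $m>l+1$, the function $F_{l,m}$ satisfies $(\ast)_l$ in $|\sigma|<(d-1)(m-l-1)$. We use downward induction on $l$, with $m-l$ fixed. The case $l=d$ was just proved. For $l<d$ let $f=F_{l,m}$, $G=F_{l+1,m+1}$ and $Y=DG/G$. Comparing coefficients gives
\[
D(D+d-1)f=\frac{l\sigma}mG,\qquad(D+m)G=\frac ml(D+l)f.
\]
By induction, $|m+Y|>m-l-1$ in the disc under consideration. Therefore
\[
X(X+d-1)+DX=\sigma\,\frac{X+l}{m+Y}.
\]
Suppose that $\sigma_0$ lies in this disc. At $\sigma_0$, the product $X(X+d-1)$ has real part $-l(d-1-l)-t^2\le0$. Its modulus is at least $|\operatorname{Im}(\bar X(X+d-1))|=(d-1)|t|$. Adding the negative number $DX$ strictly increases the modulus. But the right side has modulus at most $(d-1)|t|$. This contradiction proves the claim. If $\lambda_*<\frac12$, the radius in the variable $s$ tends to $1-\lambda_*\theta\ge1-\lambda_*$.

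In both cases, for large $d$, $DF/(dF)$ vanishes at $0$ and has real part greater than $-2$ on a fixed disc of radius larger than $r$. The Borel--Carath\'eodory inequality bounds it on $|s|\le r$, and integration bounds $\frac1d\log F$.
\end{proof}

\subsection{Divergence}

\begin{thm}\label{sharp}
Let $d\to\infty$ with $d/m\to\lambda_*\in[0,1]$, and let $p(x)=x^{d-l}(x-1)^l$ with $l=\lfloor\theta_{\lambda_*}d\rfloor$. Then for every $r>\rho(\lambda_*)$,
\[
\lim_{d\to\infty}\ \max_{|s|=r}\big|\Rfin(s)\big|^{1/d}=\frac{r}{\rho(\lambda_*)}.
\]
Moreover, the sequence $\Rfin(s)$ is unbounded for almost every $s$ with $|s|>\rho(\lambda_*)$.
\end{thm}

\begin{proof}
Write $\rho=\rho(\lambda_*)$. By Proposition~\ref{bounds}(1), the upper limit is at most $r/\rho$. Suppose that for some $\varepsilon>0$, along a subsequence,
\[
\max_{|s|=r}|\Rfin(s)|\le(r/\rho)^de^{-2\varepsilon d}.
\]
Choose $\alpha<1$ with $(1-\alpha)\log(r/\rho)\le\varepsilon$. Cauchy's inequalities give $|\kappa_k|\le(\rho e^\varepsilon)^{-k}$ for $\alpha d\le k\le d$. Together with Proposition~\ref{bounds}(2), this gives $r_1\in(\rho,\rfr(\lambda_*))$ such that $|\kappa_k|\le Cr_1^{-k}$ for all $k\le d$.

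By Lemma~\ref{zerofree}, the functions
\[
\Phi(s)=\frac1d\log F(s)-\sum_{k=1}^d\frac{\kappa_k}ks^k
\]
are locally uniformly bounded in $|s|<r_1$. They satisfy $e^{d\Phi}\equiv QF$ modulo $s^{d+1}$. By Lemma~\ref{limit}, each fixed coefficient of $\log(QF)$ is bounded, so each fixed coefficient of $\Phi$ tends to zero. Hence $\Phi\to0$ locally uniformly. For $\rho<r_2<r_1$ we conclude that
\[
\big|[s^d](QF)\big|=\big|[s^d]e^{d\Phi}\big|\le e^{o(d)}r_2^{-d}.
\]
This contradicts Lemma~\ref{top}, and proves the first assertion.

For the second, consider the subharmonic functions $\phi_d=\frac1d\log|\Rfin|$ on $|s|>\rho$. They are locally uniformly bounded above, and their maxima on circles have finite limits. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{H}, a subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $\phi$, and along it $\limsup\max_E\phi_d\le\max_E\phi$ for every compact set $E$. The first assertion shows that $\phi\le\log(|s|/\rho)$, with equality somewhere on each circle. By the maximum principle, $\phi=\log(|s|/\rho)>0$. A further subsequence converges to $\phi$ almost everywhere, and along it $|\Rfin(s)|\to\infty$.
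\end{proof}

\begin{rmk}
The radius is optimal even for the sequences of powers in Theorem~\ref{source}. For $\lambda\ge\frac12$ the extremal polynomials are the powers of $x-1$. For $\lambda<\frac12$, the bound \eqref{laplace} is continuous in $\theta$, and Lemma~\ref{zerofree} holds for every $\theta\in(0,1)$. Given $r>\rho(\lambda)$, the argument with $\Phi$ therefore shows that the transforms are not uniformly bounded on $|s|\le r$ for any rational $\theta$ close enough to $\theta_\lambda$.

On the other hand, no radius can be expressed through the limiting measure alone. For $p=x^{d-1}(x-L)$ we have $\nu_p\to\delta_0$, while $\Rfin(s)=\frac1d\sum_{k=1}^d(Ls)^k$ diverges for $|s|>1/L$.
\end{rmk}

\subsection{The Hermitian case}

The finite $R$-transform of Marcus \cite{M} is the polynomial
\[
R^{(d)}_p(s)\equiv-\frac1d\,\frac{d}{ds}\log\sum_{i=0}^d\frac{p_i\,(sd)^i}{\fall{d}{i}}\mod[s^d].
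\]
Let $R^{V}_{\nu}$ denote Voiculescu's $R$-transform.

\begin{cor}
If the roots of $p$ lie in a real interval of length $L$ and $0<\eta<1$, then
\[
\big|R^{(d)}_p(s)-R^V_{\nu_p}(s)\big|\le\frac{C(\eta)L}d\qquad\text{for }|s|\le\frac{2\eta}{eL}.
\]
For $p=x^{\lceil d/2\rceil}(x-L)^{\lfloor d/2\rfloor}$, the sequence $R_p^{(d)}(s)$ is unbounded for almost every $s$ with $|s|>2/(eL)$.
\end{cor}

\begin{proof}
A translation of the roots adds the same constant to both transforms, so we may take the interval to be $[0,L]$. As $m\to\infty$ with $p$ fixed, $\Rfin(s)\to sR_p^{(d)}(s)$ and $\Rfree(s)\to sR^V_{\nu_p}(s)$. The constant in Theorem~\ref{main} does not depend on $m$. The estimate follows on dividing by $s$ and using the maximum principle.

For the second claim, choose $m=m(d)$ so large that $d/m\to0$ and that the coefficients of $\Rfin(s)-sR_p^{(d)}(s)$ are at most $e^{-d^2}$ in modulus. Then apply Theorem~\ref{sharp} with $\theta_0=\frac12$.
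\end{proof}

\end{document}
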